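\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcg}{\operatorname{Mod}}
\newcommand{\mo}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EI}{\mathcal{EI}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\slr}{\mathrm{SL}_2(\mathbb{R})}

\title[Normal subgroups and $\psl$-characters]{The action of normal subgroups of the modular group on $\psl$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every genus and every non-extremal Euler class, we prove that each non-central normal subgroup of the mapping class group acts ergodically on the open set of $\psl$-characters having an elliptic non-separating simple curve. The same holds for invariant random subgroups. We also determine which orbits of a normal subgroup are dense in this set: they are the orbits of the characters for which one of these curves is elliptic of infinite order. In particular, wherever Goldman's ergodicity conjecture holds, it holds for all non-central normal subgroups, even the purely pseudo-Anosov ones.
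\end{abstract}

\maketitle

\section{Introduction and statements}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, with fundamental group $\Gamma$ and mapping class group $\mcg$. We write $\mo^k$ for the space of conjugacy classes of non-elementary (that is, Zariski dense) representations $\Gamma\to\psl$ of Euler class $k$. It is an analytic symplectic manifold \cite{Go84}, and $\mcg$ preserves its symplectic volume $\mu$. For $|k|=2g-2$ it is a copy of Teichm\"uller space, and the action is proper. From now on we assume $|k|\leq 2g-3$.

Goldman conjectured that $\mcg$ acts ergodically on $\mo^k$ when $k\neq0$. He also asked for a necessary and sufficient condition for an orbit to be dense \cite[Conjecture 3.1 and Problem 2.7]{Go06}. March\'e and Wolff \cite{MW} approached the conjecture through two invariant subsets $\EI^k\subset\E^k\subset\mo^k$:
\begin{itemize}
\item[-] $\E^k$ is the open set of classes sending some non-separating simple closed curve to an elliptic element;
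\item[-] $\EI^k$ is the set of classes for which this element can be chosen of infinite order.
\end{itemize}
They proved that $\mcg$ is ergodic on $\E^k$. Thus the conjecture says that $\E^k$ has full measure, which is an almost everywhere form of a question of Bowditch \cite{Bo}. They established it for $g=2$, $k=\pm1$. Recently Lin \cite{Lin} obtained ergodicity for $g\geq3$, $k=0$, and Wan \cite{Wan} for small non-zero Euler classes.

For compact target groups, some subgroups of infinite index are known to be ergodic: the Johnson kernel for $\mathrm{SU}_2$ by Funar and March\'e \cite{FuM}, and the Torelli group by Bouilly \cite{Bou}. For $\psl$, the Torelli group in Euler class $0$ is the subject of a recent paper of Bobb, Farre and Smillie \cite{BFS}. These subgroups contain many multitwists, and multitwists are what the method of Goldman and Xia \cite{GX} requires. A general normal subgroup may contain none, since all its non-trivial elements can be pseudo-Anosov \cite{DGO}.

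We treat all normal subgroups, and in fact a larger class. Let $T_c$ be the Dehn twist along a curve $c$. We call a subgroup $H\subset\mcg$ \emph{recurrent} if, for every $\varphi\in H$ and every non-separating curve $c$, we have $T_c^n\varphi T_c^{-n}\in H$ for infinitely many $n\in\Z$. Normal subgroups are recurrent, and so are the boomerang subgroups of Glasner and Lederle \cite{GL}. By Poincar\'e recurrence, almost every subgroup is recurrent for any conjugation-invariant probability measure on the space of subgroups. A subgroup is \emph{non-central} if it is not contained in the center of $\mcg$. For $g\geq3$ this just means non-trivial.

\begin{theorem}\label{ergodic}
Let $g\geq2$ and $|k|\leq2g-3$. Every non-central recurrent subgroup of $\mcg$ acts ergodically on $\E^k$.
\end{theorem}

If $\mcg$ is ergodic on $\mo^k$, then the invariant open set $\E^k$ has full measure. This gives the following consequence.

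\begin{corollary}\label{corerg}
If $\mcg$ acts ergodically on $\mo^k$, then so does each of its non-central normal subgroups. This applies to $g=2$, $k=\pm1$, to $g\geq3$, $k=0$, and to the components treated in \cite{Wan}.
\end{corollary}

Our second theorem is about individual orbits. It answers Goldman's question on dense orbits whenever $\E^k$ is dense in $\mo^k$, and it shows that the answer is the same for all non-central normal subgroups.

\begin{theorem}\label{orbits}
Let $g\geq2$, $|k|\leq2g-3$, and let $N\subset\mcg$ be a non-central normal subgroup.
\begin{enumerate}
\item For $x\in\mo^k$, the closure of $N\cdot x$ contains $\E^k$ if and only if $x\in\EI^k$.
\item The restriction to $\EI^k$ of any $\mcg$-invariant Radon measure on $\mo^k$ is a multiple of $\mu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cororb}
Suppose that $g=2$, $k=\pm1$, or that $g\geq3$, $k=0$. Let $[\rho]\in\mo^k$ send no essential simple closed curve to a parabolic element or to an element of finite order. Then the orbit of $[\rho]$ under any non-central normal subgroup is dense in $\mo^k$.
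\end{corollary}

For $\mcg$ itself, density criteria were obtained by Previte and Xia \cite{PX} for $\mathrm{SU}_2$, and by Bouilly, Faraco and Maret \cite{BFM} for the compact components of Deroin and Tholozan.

These results fall short of a complete description of the dynamics, in two ways. We do not prove that $\E^k$ has full measure for every $k$. We also do not describe the orbit closures of the points outside $\EI^k$.

Let us outline the proofs. If $\varphi\in N$ and $b=\varphi a$, the twists $T_a$ and $T_b$ agree modulo $N$. At a point where $a$ and $b$ are both elliptic, they act as rotations of two circles, and their angles vary independently. An $N$-invariant function must then be constant on these circles, and this invariance spreads to the circles of other curves.

The difficulty is to find such a point. When $|k|=2g-3$ the representations are as close to Fuchsian as possible, and the two curves may be very far apart in the curve complex. If they intersect an odd number of times, the trace of $b$ changes sign along the circle of $a$ for a trivial reason. This never happens when $\varphi$ is trivial on homology modulo $2$, and that is the case we have to treat.

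\begin{proposition}\label{pair}
Let $\varphi\in\mcg$ be non-central and act trivially on $H_1(\Sigma,\Z/2)$, and let $|k|\leq2g-3$. There are a non-separating curve $a$ and a point of $\mo^k$, at which $a$ is elliptic of infinite order, with the following property: along the orbit of this point under the twist flow of $a$, a continuous determination of the trace of $\varphi a$ takes values larger than $2$ and values smaller than $-2$.
\end{proposition}

Section \ref{prelim} recalls twist flows and the results we quote, and sharpens a proposition of \cite{MW}. Proposition \ref{pair} is proved in Section \ref{search}, Theorem \ref{ergodic} in Section \ref{erg}, and Theorem \ref{orbits} in Section \ref{dense}.

\section{Reminders and preliminary considerations}\label{prelim}

\subsection{Notation and conventions}
A \emph{curve} is an isotopy class of essential simple closed curves, oriented when needed. Two curves are \emph{dual} if their geometric intersection number is $1$. An angle is \emph{irrational} if it is not in $2\pi\Q$. We put
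\[
R_t=\begin{pmatrix}\cos\frac t2&\sin\frac t2\\-\sin\frac t2&\cos\frac t2\end{pmatrix},
\qquad
L_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}.
\]
Along a path of representations, matrices are lifted continuously to $\slr$, so traces have a sign.

We use the following standard facts on $\mcg$ \cite{FM}. It is generated by the twists along non-separating curves, and its center is finite. We have $\psi T_c\psi^{-1}=T_{\psi c}$, and $T_b^n=T_c^n$ with $n\neq0$ implies $b=c$. In particular, a non-central element moves some non-separating curve.

\begin{lemma}\label{level2}
A non-central recurrent subgroup $H$ contains a non-central element acting trivially on $H_1(\Sigma,\Z/2)$.
\end{lemma}

\begin{proof}
Take $\varphi\in H$ and a non-separating curve $c$ with $\varphi c\neq c$. Then $\varphi$ commutes with no non-trivial power of $T_c$, so the elements $T_c^n\varphi T_c^{-n}$ are distinct and $H$ is infinite. Hence the kernel of the action of $H$ on $H_1(\Sigma,\Z/2)$ is infinite, and it is not contained in the center.
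\end{proof}

\subsection{Twist flows}
Let $a$ be a non-separating curve. We denote by $\Ell(a)\subset\mo^k$ the open set where $a$ is sent to an elliptic element whose order is not $2$, and by $\theta_a\colon\Ell(a)\to(0,2\pi)$ the rotation angle of this element.

Base $\Gamma$ on $a$, and let $c$ be a simple loop crossing $a$ once, at the base point. Then $\Gamma$ is an HNN extension of $\pi_1(\Sigma\smallsetminus a)$ with stable letter $c$. Represent $x\in\Ell(a)$ by $\rho$ with $\rho(a)=R_{\theta_a(x)}$. The point $\Phi_a^tx$ is obtained by replacing $\rho(c)$ with $\rho(c)R_t$, without changing $\rho$ on $\pi_1(\Sigma\smallsetminus a)$. It is again non-elementary, because an elementary group containing an elliptic element of order different from $2$ fixes the center of that element.

This defines an analytic action of $\R/2\pi\Z$ on $\Ell(a)$. By \cite{Go86}, for a suitable normalization of the symplectic form, its generator $X_a$ is the Hamiltonian vector field of $\theta_a$. So $\Phi_a$ preserves $\mu$ and $\theta_a$, and $X_a\theta_c=-X_c\theta_a$ on $\Ell(a)\cap\Ell(c)$. We fix the signs so that
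\begin{equation}\label{twist}
T_a\,x=\Phi_a^{\theta_a(x)}x\qquad\text{for }x\in\Ell(a).
\end{equation}
All these objects are equivariant under $\mcg$.

\begin{lemma}\label{dual}
Let $c$ be dual to $a$ and $x\in\Ell(a)$. The trace of $c$ at $\Phi_a^tx$ is $r\cos\frac{t-t_0}2$, for some $t_0$ and some $r\geq2$. Hence $X_a$ and $d\theta_a$ vanish nowhere, and $X_a\theta_c\neq0$ on $\Ell(a)\cap\Ell(c)$.
\end{lemma}

\begin{proof}
If $\rho(c)$ has entries $c_{ij}$, this trace is $(c_{11}+c_{22})\cos\frac t2+(c_{21}-c_{12})\sin\frac t2$. Thus $r^2=4+(c_{11}-c_{22})^2+(c_{12}+c_{21})^2$. Its derivative in $t$ is non-zero wherever its value lies in $(-2,2)$.
\end{proof}

\subsection{Quoted results}
Consider a representation of a compact surface group which is hyperbolic on the boundary. It has a relative Euler class, defined by lifting each boundary holonomy to the universal cover of $\psl$ along its one-parameter subgroup. This integer is locally constant, and additive under gluing.

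\begin{theorem}[Goldman \cite{Go88}; see {\cite[Section 2]{MW}}]\label{goldman}
Let $Y'$ have genus $g-1$ and one boundary component, and let $|k|\leq2g-3$. Every hyperbolic element is the boundary holonomy of a representation of $\pi_1Y'$ of relative Euler class $k$.
\end{theorem}

\begin{theorem}[March\'e--Wolff {\cite[Section 6]{MW}}]\label{mw}
The set $\EI^k$ is non-empty, connected, and of full measure in $\E^k$. The group $\mcg$ acts ergodically on $\E^k$. Moreover, suppose that $(g,k)\neq(2,0)$, and that $[\rho]\in\mo^k$ sends some curve to an elliptic element and no curve to a parabolic element or an element of finite order. Then $[\rho]\in\EI^k$.
\end{theorem}

Corollary \ref{cororb} follows from Theorems \ref{orbits} and \ref{mw}. Indeed, in the cases considered, $\E^k$ has full measure and every representation sends some curve to a non-hyperbolic element, by \cite{MW} and \cite[Theorem 1.2]{Lin}.

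\subsection{Dual curves span the cotangent space}
It is shown in \cite{MW} that the differentials of the traces of all elliptic curves span the cotangent space at points of $\EI^k$. We need to use only curves dual to a given one. The first two steps below follow \cite{MW}.

\begin{proposition}\label{span}
Let $x\in\Ell(a)$ with $\theta_a(x)$ irrational. There are curves $c_1,\dots,c_m$ dual to $a$, with $x\in\Ell(c_j)$, such that $d\theta_a,d\theta_{c_1},\dots,d\theta_{c_m}$ span $T_x^*\mo^k$.
\end{proposition}

\begin{proof}
Let $u\in T_x\mo^k$ be killed by $d\theta_a$, and by $d\theta_c$ for all $c$ dual to $a$ with $x\in\Ell(c)$. We must show that $u=0$. Write $u$ as the velocity of a path $\rho_s$, conjugated so that $\rho_s(a)=R_{\theta(s)}$. Then $\theta'(0)=0$; put $\theta=\theta(0)$. We denote the image of a loop under $\rho_0$ by the corresponding capital letter, and the derivative at $s=0$ by a dot.

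\emph{Dual curves.} Let $c$ be a simple loop crossing $a$ once, at the base point. The curves $ca^n$ are dual to $a$. By Lemma \ref{dual}, infinitely many of them have trace in $(0,2)$, and for these $\tr(\dot CR_{n\theta})=0$. Two such matrices $R_{n\theta}$ span the plane containing all the $R_t$. Therefore
\begin{equation}\label{orth}
\tr(\dot CR_t)=0\quad\text{for all }t.
\end{equation}
In particular, the trace of every curve dual to $a$ is stationary.

\emph{Disjoint curves.} Let $w\neq a$ be a non-separating curve disjoint from $a$. Choose $c$ dual to both $a$ and $w$. After twisting it along $a$, we may assume $\tr C\neq0$. The curves $T_w^{\pm1}c$ are dual to $a$, and for suitable lifts the sum of their traces is $\tr C\,\tr W$. Hence the trace of $w$ is stationary.

\emph{Conclusion.} The simple loops crossing $a$ once at the base point generate $\Gamma$ together with $a$. So one of them, $b$, is such that $B$ does not fix the center of $A$. Then $A$ and $B$ have no common complex eigenvector, so both $(I,A,B,AB)$ and $(I,A,B,BA)$ are bases of $M_2(\R)$. For the trace form, $\dot B$ is orthogonal to $I$ and $A$ by \eqref{orth}, and to $B^{-1}$ because $\det B=1$. These three conditions define a line, spanned by $AB-BA$. Conjugating $\rho_s$ by suitable rotations, we may therefore assume $\dot B=0$.

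Complete $a,b$ to a standard generating system $a,b,w_1,\dots,w_{2g-2}$. The $w_i$ meet $a\cup b$ only at the base point, all in the same corner. Let $w$ be one of them. Both $w$ and one of $a^{\pm1}w$ are non-separating simple curves which can be made disjoint from $a$. So $\dot W$ is orthogonal to $I$ and $A$. The same holds for the derivative of $W^{-1}=(\tr W)I-W$.

Finally, for some $\varepsilon=\pm1$, one of $w^\varepsilon b$ and $bw^\varepsilon$ is a simple loop crossing $a$ once at the base point. By \eqref{orth}, the derivative of $W^\varepsilon$ is orthogonal to $B$, and to $BA$ or $AB$. Hence it vanishes. This holds for every generator, so $u=0$.
\end{proof}

\section{Search for a pair of elliptic curves}\label{search}

We prove Proposition \ref{pair}. The idea is to put $a$ in a one-holed torus on which the representation is almost abelian, and then to twist far along the boundary of this torus. The trace of $\varphi a$ becomes close to a multiple of a product of sines.

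\subsection{Choice of the curve}
Let $a_0$ be a non-separating curve with $\varphi a_0\neq a_0$. Two distinct curves in the interior of a one-holed torus fill it, so at most one one-holed torus contains both $a_0$ and $\varphi a_0$. Infinitely many contain $a_0$. We can therefore choose a one-holed torus $Y$ with $\varphi Y\neq Y$. Let $d=\partial Y$, and let $Y'$ be the complementary subsurface. We fix a hyperbolic metric on $\Sigma$ and make all curves and boundaries geodesic.

If $\varphi d$ did not cross $d$, the distinct tori $Y$ and $\varphi Y$ would have disjoint interiors. This is impossible, since they carry the same non-isotropic subspace of $H_1(\Sigma,\Z/2)$. So $\varphi d\cap Y$ contains an essential arc $r$ of $Y$.

Recall that an essential simple arc in $Y$ has a primitive class in $H_1(Y,\partial Y)\simeq H_1(Y)\simeq\Z^2$. The classes of two disjoint arcs have determinant $0$ or $\pm1$. Exactly one curve in the interior of $Y$ is disjoint from $r$. Among the infinitely many curves $a\subset Y$ with $|\det([a],[r])|\geq2$, we choose one whose image $b=\varphi a$ is not that curve.

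The curve $b$ lies in $\varphi Y$, so it is disjoint from $r$. Hence it is not contained in $Y$. It is not contained in $Y'$ either, since $[b]\equiv[a]$ modulo $2$. So $d$ cuts $b$ into essential arcs, and up to conjugacy
\[
b=y_1z_1\cdots y_nz_n,\qquad n\geq1,\quad y_i\in\pi_1Y,\quad z_i\in\pi_1Y'\smallsetminus\langle d\rangle .
\]
Choose a basis $(a,c)$ of $\pi_1Y$ with $d=aca^{-1}c^{-1}$, and write $[y_i]=p_i[a]+q_i[c]$. These vectors are primitive and have two further properties.
\begin{itemize}
\item[-] Every $q_i$ is non-zero, because $|\det([y_i],[r])|\leq1$ and so $[y_i]\neq\pm[a]$.
\item[-] Some class $\pm(p,q)$ occurs an odd number of times, because $\sum_i[y_i]\equiv[a]$ modulo $2$.
\end{itemize}

Fix an irrational angle $\theta$, and set
\[
P(t)=\prod_{i=1}^n\sin\frac{p_i\theta+q_it}{2}.
\]
Each factor has zeros, and they are simple. If two factors vanish at the same $t$, then $(p_iq_j-p_jq_i)\theta\in2\pi\Z$, so $(p_i,q_i)=\pm(p_j,q_j)$. It follows that $P$ has a zero of odd order. We fix $t_+$ and $t_-$ such that $P(t_+)P(t_-)<0$.

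\subsection{The representation of the torus}
For $\eta\geq0$ and $t\in\R$, send $a$ to $R_\theta$ and $c$ to $L_\eta R_t$. The image of $d$ does not depend on $t$. It is
\[
D_\eta=R_\theta L_\eta R_{-\theta}L_{-\eta}=I+\eta S+O(\eta^2),
\]
where $S$ is symmetric, traceless and non-zero. So for small $\eta>0$ the matrix $D_\eta$ is hyperbolic, and its translation length tends to $0$ with $\eta$. Moreover there are matrices $g_\eta\in\slr$, converging to a rotation, such that $g_\eta D_\eta g_\eta^{-1}$ is diagonal. Let $\sigma_{\eta,t}$ be our representation of $\pi_1Y$, conjugated by $g_\eta$.

The commutator of lifts of $R_\theta$ and $L_\eta R_t$ to the universal cover of $\psl$ is independent of $t$, and tends to the identity with $\eta$. Hence $\sigma_{\eta,t}$ has relative Euler class $0$ for small $\eta$.

As $\eta\to0$, the matrix $\sigma_{\eta,t}(y_i)$ converges to $R_{p_i\theta+q_it}$. The product
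\[
P_\eta(t)=\prod_{i=1}^n\sigma_{\eta,t}(y_i)_{21}
\]
of the lower left entries therefore converges to $(-1)^nP(t)$. We fix $\eta_0$ such that the above holds, and $P_\eta(t_+)P_\eta(t_-)<0$, for all $\eta\in(0,\eta_0]$.

\subsection{Gluing}
Consider the representations $\rho'$ of $\pi_1Y'$ such that $\rho'(d)$ is hyperbolic, with translation length smaller than that of $D_{\eta_0}$, and whose relative Euler class is $k$. They form an open subset of the connected manifold $\psl^{2g-2}$, which is non-empty by Theorem \ref{goldman}.

For each $i$, the function $\tr[\rho'(d),\rho'(z_i)]-2$ is analytic on this manifold. It is non-zero at the holonomy of a hyperbolic structure with geodesic boundary, since $z_i\notin\langle d\rangle$. So we can choose $\rho'$ in our open set such that no $\rho'(z_i)$ shares a fixed point with $\rho'(d)$.

Choose $\eta\in(0,\eta_0)$ such that $D_\eta$ and $\rho'(d)$ have the same translation length. Conjugate $\rho'$ so that $\rho'(d)=g_\eta D_\eta g_\eta^{-1}$ in $\psl$. Since this matrix is diagonal, the upper right entries of the matrices $Z_i=\rho'(z_i)$ are non-zero.

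Define $\rho_{s,t}$ to be $\sigma_{\eta,t}$ on $\pi_1Y$ and $L_s\rho'L_{-s}$ on $\pi_1Y'$. This is a representation of $\Gamma$ of Euler class $k$. It is non-elementary, because $a$ is elliptic of infinite order and $d$ is hyperbolic. For fixed $s$, the path $t\mapsto[\rho_{s,t}]$ is an orbit of $\Phi_a$.

As $s\to+\infty$, the matrix $e^{-s}L_sZ_iL_{-s}$ converges to $(Z_i)_{12}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Hence
\[
e^{-ns}\tr\rho_{s,t}(b)\longrightarrow P_\eta(t)\prod_{i=1}^n(Z_i)_{12}.
\]
For large $s$, the traces at $t_+$ and $t_-$ have opposite signs and absolute values larger than $2$. This proves Proposition \ref{pair}. \qed

\medskip
We shall use the proposition in the following form. For non-separating curves $a$ and $b$, let $\Omega(a,b)$ be the set of $x\in\Ell(a)\cap\Ell(b)$ such that $X_a\theta_b(x)\neq0$ and $b$ is hyperbolic somewhere on the $\Phi_a$-orbit of $x$. This set is open.

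\begin{corollary}\label{omega}
For $\varphi$ and $a$ as in Proposition \ref{pair}, the set $\Omega(a,\varphi a)$ is non-empty.
\end{corollary}

\begin{proof}
Along the given orbit, the trace of $\varphi a$ is analytic and takes every value in $(0,2)$. It takes one of these values with non-zero derivative.
\end{proof}

\section{Ergodicity}\label{erg}

Let $H$ be a non-central recurrent subgroup, and let $\varphi\in H$ be given by Lemma \ref{level2}. We treat all the recurrent subgroups containing $\varphi$ at once. Let $\F\subset L^\infty(\mo^k)$ be the set of functions which are invariant under at least one of them.

If $f$ is invariant under $H'$, then $f\circ T_c^n$ is invariant under $T_c^{-n}H'T_c^n$. This subgroup is recurrent if $H'$ is, and it contains $\varphi$ when $T_c^n\varphi T_c^{-n}\in H'$. So $\F$ has two properties:
\begin{itemize}
\item[(F1)] every $f\in\F$ satisfies $f\circ\varphi=f$;
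\item[(F2)] for every $f\in\F$ and every non-separating $c$, we have $f\circ T_c^n\in\F$ for infinitely many $n$.
\end{itemize}

Applying Corollary \ref{omega} to $\varphi^{-1}$, we get curves $a$ and $b=\varphi^{-1}a$ such that $\Omega=\Omega(a,b)$ is non-empty. If $V\subset\Ell(c)$, we write $V^c$ for the union of the $\Phi_c$-orbits meeting $V$. Equalities between functions are understood almost everywhere, and derivatives in the sense of distributions.

Theorem \ref{ergodic} rests on the next two propositions. The first one provides a flow, and the second one produces new flows from it.

\begin{proposition}\label{first}
Every $f\in\F$ is $\Phi_a$-invariant on $\Omega^a$.
\end{proposition}

\begin{proposition}\label{spread}
Let $V\subset\Ell(c)$ be open. Let $X$ be a smooth divergence-free vector field on $V$ such that $X\theta_c$ vanishes nowhere. If $Xf=0$ on $V$ for all $f\in\F$, then every $f\in\F$ is $\Phi_c$-invariant on $V^c$.
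\end{proposition}

\begin{proof}[Proof of Theorem \ref{ergodic}]
Let $U\subset\mo^k$ be the set of points having a neighborhood on which every $f\in\F$ is constant. It is open.

We first show that $U$ meets $\EI^k$. Take $x\in\Omega$ with $\theta_a(x)$ irrational, and curves $c_j$ as in Proposition \ref{span}. Let $V$ be a connected neighborhood of $x$, contained in $\Omega$ and in each $\Ell(c_j)$, on which $X_a,X_{c_1},\dots,X_{c_m}$ span the tangent space. By Proposition \ref{first}, $X_af=0$ on $V$ for all $f\in\F$. By Lemma \ref{dual}, Proposition \ref{spread} applies with $X=X_a$ and $c=c_j$, so $X_{c_j}f=0$ on $V$. Thus $df=0$ on $V$, and $x\in U$.

Next, $U\cap\Ell(c)$ is $\Phi_c$-invariant for every non-separating $c$. Indeed, let $y$ be in this set. On a small neighborhood $V$ of $y$, all $f\in\F$ are constant. There is also a divergence-free field $X$ on $V$ with $X\theta_c\neq0$, for instance a constant field in Darboux coordinates. By Proposition \ref{spread}, every $f\in\F$ is constant on the open set $V^c$.

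Now let $y\in\EI^k$ lie in the closure of $U$. By Proposition \ref{span}, there are curves $\gamma_1,\dots,\gamma_{6g-6}$ with $y\in\Ell(\gamma_i)$ such that the $X_{\gamma_i}(y)$ form a basis of the tangent space. The points
\[
\Phi_{\gamma_1}^{t_1}\cdots\Phi_{\gamma_{6g-6}}^{t_{6g-6}}y,\qquad t_i\text{ small},
\]
fill a neighborhood of $y$, so one of them is in $U$. Running the flows backwards gives $y\in U$.

Thus $U\cap\EI^k$ is non-empty, open and closed in $\EI^k$. By Theorem \ref{mw}, $\EI^k$ lies in a single connected component of $U$, and this component contains almost every point of $\E^k$. So every $f\in\F$ is constant on $\E^k$. This applies to the indicator function of any $H$-invariant measurable set.
\end{proof}

\subsection{Weak limits of twists}
Fix a non-separating curve $c$ and $f\in L^\infty(\mo^k)$. On $\Ell(c)$, consider the Fourier components
\[
f_{c,p}=\frac1{2\pi}\int_0^{2\pi}e^{-ipt}f\circ\Phi_c^t\,dt,\qquad p\in\Z .
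\]
They satisfy $f_{c,p}\circ\Phi_c^t=e^{ipt}f_{c,p}$. So if $f_{c,p}$ vanishes on an open set $V$ for all $p\neq0$, then $f$ is $\Phi_c$-invariant on $V^c$.

\begin{lemma}\label{weak}
Let $V\subset\Ell(c)$ be open, $\chi\in C_c^\infty(V)$, and let $h\colon V\to\R$ be smooth. Put
\[
I_n=\int\chi\,e^{-inh}\,f\circ T_c^n\,d\mu .
\]
\begin{enumerate}
\item If none of the functions $h-q\theta_c$, $q\in\Z$, has a critical point, then $I_n\to0$ as $|n|\to\infty$.
\item If $h=p\theta_c$ with $p\in\Z$, then $I_n\to\int\chi f_{c,p}\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K=(\operatorname{supp}\chi)^c$ is compact. The series $\sum_qf_{c,q}$ converges to $f$ in $L^2(K)$, and $T_c$ acts isometrically on this space. So it is enough to treat each term separately. By \eqref{twist}, the term of index $q$ contributes
\[
\int\chi f_{c,q}\,e^{-in(h-q\theta_c)}\,d\mu .
\]
If $h-q\theta_c$ has no critical point, it pushes $\chi f_{c,q}\mu$ forward to an absolutely continuous measure on $\R$. The integral then tends to $0$ by the Riemann--Lebesgue lemma. In case (2) this applies to all $q\neq p$, since $d\theta_c$ does not vanish.
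\end{proof}

\subsection{Proofs of the two propositions}

\begin{proof}[Proof of Proposition \ref{first}]
We have $T_a^n\varphi=\varphi T_b^n$. By (F1) and (F2), for infinitely many $n$,
\[
f\circ T_a^n=f\circ T_a^n\circ\varphi=f\circ\varphi\circ T_b^n=f\circ T_b^n .
\]
Let $p\neq0$ and $\chi\in C_c^\infty(\Omega)$, and integrate both ends against $\chi e^{-inp\theta_a}$. By Lemma \ref{weak}(2), the left side tends to $\int\chi f_{a,p}\,d\mu$.

The function $p\theta_a-q\theta_b$ has no critical point on $\Omega$. For $q=0$ this is Lemma \ref{dual}, and for $q\neq0$ its derivative along $X_a$ is $-qX_a\theta_b\neq0$. By Lemma \ref{weak}(1), the right side tends to $0$. Hence $f_{a,p}=0$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spread}]
Let $f\in\F$, $p\neq0$ and $\chi\in C_c^\infty(V)$. By (F2), we have $X(f\circ T_c^n)=0$ on $V$ for infinitely many $n$. For these $n$,
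\begin{align*}
0&=\frac1n\int X\big(\chi e^{-inp\theta_c}\big)\,f\circ T_c^n\,d\mu\\
&=-ip\int\chi\,(X\theta_c)\,e^{-inp\theta_c}\,f\circ T_c^n\,d\mu+O(1/|n|).
\end{align*}
Lemma \ref{weak}(2) gives $\int\chi\,(X\theta_c)f_{c,p}\,d\mu=0$. Since $X\theta_c$ does not vanish, $f_{c,p}=0$ on $V$.
\end{proof}

\section{Dense orbits and invariant measures}\label{dense}

We now prove Theorem \ref{orbits}. By Selberg's lemma, the elements of finite order in a finitely generated subgroup of $\psl$ have bounded order. So for each $x\in\mo^k$ there is a finite set $\Theta(x)$ containing all the rational values taken by $\theta_a$ on $\mcg\cdot x$, for all non-separating $a$.

If $x\notin\EI^k$, its orbit misses the non-empty open subset of $\Ell(a)$ where $\theta_a\notin\Theta(x)$. This proves the ``only if'' part of (1). For the converse we first treat $N=\mcg$, and then the general case.

\subsection{A criterion for having interior points}
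Let us call \emph{frame} on an open set $V$ a family of non-separating curves $\gamma_0,\dots,\gamma_m$ such that:
\begin{itemize}
\item[-] $V\subset\Ell(\gamma_j)$ for all $j$;
\item[-] the fields $X_{\gamma_j}$ span the tangent space at each point of $V$;
\item[-] $X_{\gamma_0}\theta_{\gamma_j}$ vanishes nowhere on $V$, for all $j\geq1$.
\end{itemize}
The \emph{$j$-line} of $y\in V$ is the maximal integral curve of $X_{\gamma_j}|_V$ through $y$. By Proposition \ref{span} and Lemma \ref{dual}, a point where $\theta_a$ is irrational has a neighborhood with a frame such that $\gamma_0=a$.

\begin{lemma}\label{interior}
Let $Z\subset\mo^k$ be closed, and let $(\gamma_j)$ be a frame on $V$. Assume that, for each $j$, the set $Z$ contains the $j$-line of every $y\in Z\cap V$ with $\theta_{\gamma_j}(y)$ irrational. Then every point of $Z\cap V$ where $\theta_{\gamma_0}$ is irrational is interior to $Z$.
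\end{lemma}

\begin{proof}
Let $Z_j$ be the set of points of $V$ whose $j$-line is contained in $Z$. It is closed in $V$. Let $y\in Z_0$ and $j\geq1$. The function $\theta_{\gamma_j}$ is strictly monotone on the $0$-line of $y$, so $y$ is a limit of points of $Z$ where it is irrational. Hence $y\in Z_j$.

Since $X_{\gamma_j}\theta_{\gamma_0}=-X_{\gamma_0}\theta_{\gamma_j}$, the function $\theta_{\gamma_0}$ is strictly monotone on the $j$-line of $y$. So this line has a dense set of points in $Z_0$, and it is contained in $Z_0$. Thus $Z_0$ is invariant under all the local flows of the frame, and it is open.
\end{proof}

Let $x\in\EI^k$ and $Z=\overline{\mcg\cdot x}$. By \eqref{twist}, $Z$ contains the $\Phi_c$-orbit of each of its points where $\theta_c$ is irrational. By Lemma \ref{interior}, $x$ is interior to $Z$. The interior of $Z$ is invariant, so by Theorem \ref{mw} it contains almost every point of $\E^k$. Hence $Z\supset\E^k$, which proves (1) for $N=\mcg$.

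\subsection{An oscillating sequence}
For a general $N$, the powers of $T_a$ are replaced by the elements $T_b^{-n}T_a^n$. The angle of the second rotation then depends on the result of the first one, and we meet sequences of the form $n\,h(n\alpha)$. Such sequences were studied by Berend, Boshernitzan and Kolesnik \cite{BBK}. We prove the simple case we need.

\begin{lemma}\label{osc}
Let $\alpha$ be an irrational angle. Let $h$ be a smooth function on a compact interval $J$ of positive length, such that $h'''$ does not vanish. For every $\varepsilon>0$ there are $n\in\Z$ and $t\in J$ such that $t\equiv n\alpha$ modulo $2\pi$ and $nh(t)$ is within $\varepsilon$ of $2\pi\Z$.
\end{lemma}

\begin{proof}
By continued fractions, there are arbitrarily small $\delta>0$ with $\delta\equiv q\alpha$ modulo $2\pi$ for some integer $1\leq q<2\pi/\delta$. The returns of an irrational rotation to an interval have bounded gaps. So for small $\delta$ there is an integer $n_0\in[\delta^{-5/2},2\delta^{-5/2}]$ such that $n_0\alpha$ is congruent to a point $t_0$ in the left half of $J$. Put $\ell=\lfloor|J|/2\delta\rfloor$ and
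\[
G(j)=(n_0+jq)\,h(t_0+j\delta),\qquad0\leq j\leq\ell .
\]
For integer $j$, this is $nh(t)$ with $n=n_0+jq$ and $t=t_0+j\delta\equiv n\alpha$. We have
\[
G'''(j)=(n_0+jq)\,\delta^3h'''(t_0+j\delta)+3q\delta^2h''(t_0+j\delta).
\]
Here $jq=O(\delta^{-2})$ and $q\delta^2=O(\delta)$. So for small $\delta$, $|G'''|$ lies between two positive constants times $\delta^{1/2}$.

Van der Corput's third derivative estimate \cite[Theorem 5.11]{Ti} says the following: if $|G'''|$ is comparable to $\lambda$ on $[0,\ell]$, then $\sum_{j=1}^{\ell} e^{iG(j)}=O(\ell\lambda^{1/6}+\ell^{1/2}\lambda^{-1/6})$. Applied to $mG$, for a fixed integer $m\neq0$, it gives
\[
\frac1\ell\sum_{j=1}^{\ell}e^{imG(j)}=O(\delta^{1/12}).
\]
By Weyl's criterion, the numbers $G(j)$ become equidistributed modulo $2\pi$ as $\delta\to0$.
\end{proof}

\begin{lemma}\label{line}
Let $N$ be normal, $\varphi\in N$ and $b=\varphi a$. Let $y\in\Omega(a,b)$ with $\theta_a(y)$ irrational, and let $I$ be the component of $0$ in $\{t\,:\,\Phi_a^ty\in\Ell(b)\}$. Then $\Phi_a^ty\in\overline{N\cdot y}$ for all $t\in I$.
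\end{lemma}

\begin{proof}
Put $\alpha=\theta_a(y)$, and $h(t)=\theta_b(\Phi_a^ty)$ for $t\in I$. The trace of $b$ at $\Phi_a^ty$ is analytic in $t\in\R$, and equals $\pm2\cos(h(t)/2)$ on $I$. If $h$ were a polynomial, this trace would stay in $[-2,2]$ for all $t$, contrary to the definition of $\Omega(a,b)$. So the zeros of the analytic function $h'''$ are isolated in $I$.

The element $T_b^{-n}T_a^n=\varphi\,(T_a^{-n}\varphi^{-1}T_a^n)$ belongs to $N$. If $n\alpha\equiv t\in I$, then by \eqref{twist}
\[
T_b^{-n}T_a^n\,y=\Phi_b^{-nh(t)}\Phi_a^ty .
\]
Apply Lemma \ref{osc} to arbitrarily small intervals of $I$ on which $h'''\neq0$. We get $\Phi_a^ty\in\overline{N\cdot y}$ for a dense set of $t\in I$, hence for all of them.
\end{proof}

\subsection{Orbits of a normal subgroup}
Let $N$ be non-central and normal. By Lemma \ref{level2} and Corollary \ref{omega}, there are $\varphi\in N$ and curves $a$, $b=\varphi a$ such that $\Omega=\Omega(a,b)$ is non-empty. For every $\psi\in\mcg$ we have $\psi\Omega=\Omega(\psi a,\psi b)$ and $\psi b=(\psi\varphi\psi^{-1})\psi a$. So Lemma \ref{line} applies to the pair $(\psi a,\psi b)$ as well.

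Let $y\in\Omega$ with $\theta_a(y)$ irrational. We build a frame near $y$ out of such pairs. Let $c_1,\dots,c_m$ be given by Proposition \ref{span}, and let $c$ be one of them. Take a sequence of integers $n\to\infty$ such that $s_n=-n\theta_c(y)$ tends to $0$ modulo $2\pi$. Then $T_c^{-n}y\to y$, so $y\in T_c^n\Omega$ for large $n$. Differentiating
\[
\theta_{T_c^na}(z)=\theta_a\big(\Phi_c^{-n\theta_c(z)}z\big)
\]
at $z=y$ gives
\[
d\theta_{T_c^na}=d(\theta_a\circ\Phi_c^{s_n})-n\,(X_c\theta_a)(\Phi_c^{s_n}y)\,d\theta_c .
\]
Hence $\frac1n\,d\theta_{T_c^na}$ converges at $y$ to $-(X_c\theta_a)(y)\,d\theta_c$. By Lemma \ref{dual}, this is a non-zero multiple of $d\theta_c$.

It follows that, for suitable large $n_j$, the curves $\gamma_0=a$ and $\gamma_j=T_{c_j}^{n_j}a$ form a frame on a neighborhood $V$ of $y$. We take $V$ inside $\Omega$ and inside each $T_{c_j}^{n_j}\Omega$. By Lemma \ref{line}, the closed $N$-invariant set $Z=\overline{N\cdot y}$ satisfies the hypothesis of Lemma \ref{interior}. So the interior of $Z$ meets $\E^k$. By Theorem \ref{ergodic} it contains almost every point of $\E^k$, and $Z\supset\E^k$.

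Finally, let $x$ be any point of $\EI^k$. We know that $\mcg\cdot x$ is dense in $\E^k$. So some $y=\psi x$ lies in the non-empty open subset of $\Omega$ where $\theta_a\notin\Theta(x)$. Then $\theta_a(y)$ is irrational, and
\[
\overline{N\cdot x}=\psi^{-1}\,\overline{N\cdot y}\supset\E^k .
\]
This completes the proof of Theorem \ref{orbits}(1).

\subsection{Invariant measures}
Let $\nu$ be a $\mcg$-invariant Radon measure on $\mo^k$. For a non-separating curve $c$, let $\nu_c$ be its restriction to the part of $\Ell(c)$ where $\theta_c$ is irrational. It is $T_c$-invariant. By \eqref{twist} and the unique ergodicity of irrational rotations, it is $\Phi_c$-invariant.

Take a point where $\theta_a$ is irrational, and a frame $(\gamma_j)$ with $\gamma_0=a$ on a connected neighborhood $V$ of it. For $j\geq1$, the points where $\theta_{\gamma_j}$ is rational meet each $0$-line in a countable set. By Fubini's theorem they form a null set for $\nu_a$. In the same way, the points of $V$ where $\theta_a$ is rational form a null set for $\nu_{\gamma_j}$. Hence $\nu_a=\nu_{\gamma_j}$ on $V$.

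So $\nu_a|_V$ is invariant under all the local flows of the frame. These flows preserve $\mu$ and their generators span the tangent space, so $\nu_a|_V$ is a multiple of $\mu|_V$. Countably many such neighborhoods, for all curves $a$, show that $\nu|_{\EI^k}$ is absolutely continuous with respect to $\mu$. Its density is invariant, hence constant by Theorem \ref{mw}. This proves Theorem \ref{orbits}(2). \qed

\end{document}
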